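\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[Convergence of hypoelliptic semigroups]{On the pointwise convergence\\ of a general hypoelliptic semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\frac12\sum X_i^2+X_0$ be an operator in $\R^n$ satisfying the parabolic H\"ormander condition, and let $\kappa(x)\ge2$ be the weight of the commutators needed to recover the drift $X_0$ at $x$. We prove that the associated semigroup converges almost everywhere to data in $W^{s,p}$, $1\le p<\infty$, exactly on the set where $sp\ge 1-2/\kappa(x)$. Where $\kappa\ge3$, convergence fails even for indicator functions, and we characterize the sets of times along which it is restored. In particular, the maximal operator of a hypoelliptic Ornstein--Uhlenbeck semigroup is of weak type $(1,1)$ only if the covariance is invertible.
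\end{abstract}

\maketitle

\section{Introduction}

This paper determines where, and for which initial data, a hypoelliptic diffusion semigroup converges almost everywhere as $t\to0$. The question is suggested by the theorem of Casarino, Ciatti and Sj\"ogren \cite{CCS} that the maximal operator of an Ornstein--Uhlenbeck semigroup with positive definite covariance is of weak type $(1,1)$. That conclusion turns out to be false for every hypoelliptic semigroup of this kind with singular covariance. For a general operator, the answer is decided by one integer attached to the drift.

Let $X_0,\dots,X_d$ be smooth real vector fields in $\R^n$, and set
\[
\cL=\frac12\sum_{i=1}^dX_i^2+X_0 .
\]
The associated semigroup is $P_tf(x)=\E f(\xi^x_t)$, where $\xi^x$ solves the Stratonovich equation
\[
d\xi_t=\sum_{i=1}^dX_i(\xi_t)\circ d\beta^i_t+X_0(\xi_t)\,dt,\qquad \xi_0=x,
\]
and $\beta$ is a Brownian motion in $\R^d$. After a possible explosion, $f(\xi_t^x)$ is taken to be $0$.

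Let $\cA$ be the set of all nonempty words $\alpha=(\alpha_1,\dots,\alpha_r)$ in the letters $0,\dots,d$, except the one-letter word $(0)$. The weight $\|\alpha\|$ is obtained by counting the letter $0$ twice and the other letters once. Write $X_{[\alpha]}=[\dots[X_{\alpha_1},X_{\alpha_2}],\dots,X_{\alpha_r}]$ and
\[
\Delta_j(x)=\operatorname{span}\{X_{[\alpha]}(x):\alpha\in\cA,\ \|\alpha\|\le j\}.
\]
We always assume the parabolic H\"ormander condition: for each $x$, one has $\Delta_j(x)=\R^n$ for some $j$. The \emph{order of the drift} at $x$ is
\[
\kappa(x)=\min\{j\ge2: X_0(x)\in\Delta_j(x)\}.
\]
Thus $\kappa(x)=2$ means that $X_0(x)$ is a combination of the vectors $X_i(x)$ and $[X_i,X_j](x)$ with $i,j\ge1$. We put $\Omega_k=\{x:\kappa(x)=k\}$.

By $W^{s,p}$ we mean the Sobolev--Slobodeckij space in $\R^n$, with $W^{0,p}=L^p$. Our main theorem reads as follows.

\begin{theorem}\label{main}
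Let $1\le p<\infty$ and $s\ge0$, and set
\[
G=\Big\{x\in\R^n:\ sp\ge 1-\frac2{\kappa(x)}\Big\}.
\]
\begin{enumerate}
\item[(i)] If $f\in W^{s,p}$ has compact support, then $P_tf(x)\to f(x)$ as $t\to0$, for almost every $x\in G$.
\item[(ii)] For every ball $U$ there is a nonnegative $f\in W^{s,p}$ with compact support such that $\limsup_{t\to0}P_tf(x)=+\infty$ for almost every $x\in U\setminus G$.
\end{enumerate}
\end{theorem}

The critical exponent belongs to the positive case, also for $p=1$. Nothing is assumed about the dimensions of the spaces $\Delta_j(x)$, and the $\Omega_k$ may be Cantor sets of positive measure. Part (i) comes from the maximal inequalities in Propositions \ref{weak} and \ref{sobolev}.

The exponent has a geometric explanation. In time $t$ the drift carries the kernel a distance of order $t$ across a hypersurface tangent to $\Delta_{\kappa-1}$, whereas the thickness of the kernel in that direction is only $t^{\kappa/2}$. If $\kappa\ge3$, the kernel therefore visits about $t^{1-\kappa/2}$ disjoint positions before its shape changes. For Kolmogorov's operator $\frac12\partial_v^2+v\partial_y$ one has $\kappa=3$ almost everywhere, and the threshold is $s=1/(3p)$. For $\frac12\partial_\theta^2+\cos\theta\,\partial_x+\sin\theta\,\partial_y$ one has $\kappa=4$, and the threshold is $s=1/(2p)$.

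Instead of smoothing the data, one may restrict the times. For $T\subset(0,1]$ having $0$ as a limit point, define
\[
N_k(T,\tau)=\tau^{-k/2}\,\big|\,(T\cap(0,\tau])+[0,\tau^{k/2}]\,\big|,
\qquad N_k(T)=\sup_{0<\tau\le1}N_k(T,\tau).
\]
Up to a constant factor, $N_k(T,\tau)$ is the number of intervals of length $\tau^{k/2}$ needed to cover $T\cap(0,\tau]$.

\begin{theorem}\label{times}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $N_k(T)<\infty$, then $P_tf\to f$ almost everywhere in $\Omega_k$ as $t\to0$ in $T$, for every bounded $f$ and every compactly supported $f\in L^p$, $p>1$.
\item[(ii)] If $N_k(T)=\infty$, there are sets $E$ of arbitrarily small measure such that, almost everywhere in $\Omega_k$,
\[
\limsup_{T\ni t\to0}P_t\one_E=1,\qquad \liminf_{T\ni t\to0}P_t\one_E=0 .
\]
\end{enumerate}
\end{theorem}

For $k\ge3$, the sequence $t_j=2^{-j}$ falls under (ii), and $t_j=2^{-2^j}$ falls under (i). The two theorems together give a dichotomy.

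\begin{corollary}\label{dich}
If $\kappa=2$ almost everywhere, then $P_tf\to f$ almost everywhere for all compactly supported $f\in L^1$. Otherwise there is an indicator function $f$ for which $P_tf$ has no limit on a set of positive measure.
\end{corollary}

\medskip

The known positive results concern operators whose drift is controlled by the diffusion. Stein's maximal theorem \cite{Stein} covers symmetric semigroups for $p>1$, and Le Merdy and Xu \cite{LMX} extended it to analytic semigroups of positive contractions. For the standard Ornstein--Uhlenbeck semigroup, the weak type $(1,1)$ is due to Muckenhoupt \cite{Mu} in dimension one and to Sj\"ogren \cite{Sj} in general. Nonsymmetric cases were treated in \cite{MN,CCS0} and finally in \cite{CCS}. Recent work deals with variation and jump operators \cite{CCS2} and with the dependence on the dimension \cite{SS,WYZ}; the covariance is invertible in all these papers.

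When $X_0$ is a smooth combination of $X_1,\dots,X_d$, pointwise convergence follows from Gaussian kernel bounds \cite{JS,KS}. So the case $\kappa=2$ of Theorem \ref{main} is close to known results, the new point being that the hypothesis is needed only at the points considered. A global version of the condition $\kappa=2$ occurs in numerical analysis as the ``V0 condition'' \cite{CG}. We know of no earlier result on the necessity of this condition, or on the case $\kappa\ge3$.

The search for the least regularity that gives almost everywhere convergence parallels Carleson's problem for the Schr\"odinger equation \cite{Ca}. The models for our two theorems, however, are the results on tangential boundary limits of Nagel, Rudin and Shapiro \cite{NRS} and of Nagel and Stein \cite{NS}. Bellow, Jones and Rosenblatt found related phenomena for moving averages and for convolution powers \cite{BJR1,BJR2}. Our analytic input is the derivative estimate of Kusuoka and Stroock, in the form given by Kusuoka \cite{Ku}. The coordinates we use are variants of those in \cite{NSW,Be}, and the random covering in Section \ref{s:div} follows an idea of Stein \cite{St61}.

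\medskip

We return to the setting of \cite{CCS}. Let $Q$ be symmetric and positive \emph{semi}definite, and let the eigenvalues of $B$ have negative real parts. The operator $\frac12\operatorname{tr}(Q\nabla^2)+\langle Bx,\nabla\rangle$ is hypoelliptic when
\[
\ran Q+B\ran Q+\dots+B^m\ran Q=\R^n
\]
for some $m$, and we take $m$ minimal. Denote its semigroup by $\cH_t$ and its invariant measure by $\gamma_\infty$, and put $\cH_*f=\sup_{t>0}|\cH_tf|$.

\begin{corollary}\label{OU}
The operator $\cH_*$ is of weak type $(1,1)$ for $\gamma_\infty$ if and only if $m=0$. If $m\ge1$ and $1\le p<\infty$, it is not even of restricted weak type $(p,p)$, and $\cH_tf\to f$ almost everywhere for all $f\in L^p(\gamma_\infty)\cap W^{s,p}_{\rm loc}$ if and only if
\[
s\ge\frac1p\,\frac{2m-1}{2m+1}.
\]
\end{corollary}

The weak type for $m=0$ is the theorem of \cite{CCS}, which we quote. Our own estimates are local, and their constants depend on the dimension and on the coefficients.

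\medskip

Section \ref{s:ker} contains estimates for the kernel, and Section \ref{s:aux} two lemmas in one variable. In Section \ref{s:geo} we construct coordinates in which the drift is a translation and one coordinate is almost unaffected by the noise. Section \ref{s:red} reduces the theorems to the case of bounded coefficients. Convergence is proved in Section \ref{s:two} for $\kappa=2$ and in Section \ref{s:high} for $\kappa\ge3$. The counterexamples are built in Section \ref{s:div}, and Section \ref{s:OU} gives the proof of Corollary \ref{OU}.

The letters $c,C$ stand for positive constants that may change from line to line. They may depend on the vector fields, on the exponents and on the fixed set $F$ under consideration, but never on functions, times, radii or base points. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. Lebesgue measure is denoted by $|\cdot|$.

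\section{The transition kernel}\label{s:ker}

Except in Sections \ref{s:red} and \ref{s:OU}, we work under the following uniform hypothesis.

\medskip
\noindent(U) \emph{The $X_i$ and all their derivatives are bounded, and for some $\ell$}
\[
\sum_{\alpha\in\cA,\ \|\alpha\|\le\ell}\langle X_{[\alpha]}(x),\eta\rangle^2\ge c|\eta|^2,\qquad x,\eta\in\R^n .
\]

For $f\in C_c^\infty$ we then have $\partial_tP_tf=\cL P_tf=P_t\cL f$. Since $\cL^*1$ is bounded,
\begin{equation}\label{mass}
\int P_tf\,dx\simeq\int f\,dx,\qquad f\ge0,\quad 0\le t\le2 .
\end{equation}
By Jensen's inequality, these $P_t$ are uniformly bounded on each $L^p$.

Hypothesis (U) implies the condition called (UFG) in \cite{Ku}. We may therefore use the following result of Kusuoka and Stroock \cite{KS} and Kusuoka \cite{Ku}; see also \cite{CMN}.

\begin{proposition}\label{kus}
Let $V$ and $V'$ be products, possibly empty, of fields $X_{[\alpha]}$ with $\alpha\in\cA$, and let $w$ be the sum of the weights of all their factors. Let $0<t\le1$. For $1<q<\infty$ and smooth $f$ which is bounded together with its derivatives,
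\begin{equation}\label{pt}
|VP_tV'f(x)|\lesssim t^{-w/2}\big(P_t|f|^q(x)\big)^{1/q}.
\end{equation}
For $1\le p\le\infty$ and $f\in C_c^\infty$,
\begin{equation}\label{lp}
\|VP_tV'f\|_p\lesssim t^{-w/2}\|f\|_p .
\end{equation}
\end{proposition}

Here \eqref{pt} is H\"older's inequality applied to the integration by parts formula $VP_tV'f(x)=t^{-w/2}\E[f(\xi_t^x)\Phi(t,x)]$, in which every moment of $\Phi(t,x)$ is bounded uniformly in $t$ and $x$.

\begin{lemma}\label{dens}
For $0<t\le1$ one has $|P_tf(x)|\lesssim t^{-n\ell/2}\|f\|_1$. If $f$ vanishes within distance $\delta$ of $x$, then $|P_tf(x)|\le C_\delta\|f\|_1$.
\end{lemma}

\begin{proof}
It is enough to take $f\in C_c^\infty$. Integrating once in each variable, we write $f=\partial_1\cdots\partial_ng$ with $|g|\le\|f\|_1$. Let $\chi$ be a smooth cut-off function with $\chi f=f$. By (U), each $\partial_a$ is a combination of the $X_{[\alpha]}$ with $\|\alpha\|\le\ell$, and the coefficients are bounded together with their derivatives. Leibniz' rule gives
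\[
f=\chi\,\partial_1\cdots\partial_ng=\sum_VV(\varphi_Vg),
\]
where each $V$ is a product of at most $n$ such fields and $\varphi_V$ is bounded and supported in $\supp\chi$. Thus \eqref{pt} yields
\[
|P_tf(x)|\lesssim t^{-n\ell/2}\|f\|_1\,\PP(\xi_t^x\in\supp\chi)^{1/2}.
\]
For the first claim take $\chi=1$. For the second, let $\chi$ vanish within distance $\delta/2$ of $x$; the probability is then at most $C_\delta e^{-c_\delta/t}$.
\end{proof}

In particular, $P_t$ maps $L^p$ into $L^\infty$, and $P_tf(x)$ is continuous in $(t,x)$ for $t>0$ when $f\in L^p$, $p<\infty$.

\section{Two auxiliary lemmas}\label{s:aux}

\begin{lemma}\label{sob1}
Let $I$ be a compact interval and let $u(t,x)$ be $C^1$ in $t\in I$. Suppose that $\|u(t,\cdot)\|_{L^p(F)}\le A$ and $\|\partial_tu(t,\cdot)\|_{L^p(F)}\le A\Lambda$ for $t\in I$. Then
\[
\Big\|\sup_{t\in I}|u(t,\cdot)|\Big\|_{L^p(F)}\lesssim A(1+|I|\Lambda)^{1/p}.
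\]
\end{lemma}

\begin{proof}
Let $\eta=\min(|I|,1/\Lambda)$. Comparing $u(t,x)$ with its mean over a subinterval of length $\eta$ containing $t$, we get
\[
\sup_I|u|^p\lesssim\eta^{-1}\int_I|u|^p\,dt+\eta^{p-1}\int_I|\partial_tu|^p\,dt .
\]
Now integrate over $F$.
\end{proof}

The second lemma is a case of the theorem of Nagel and Stein \cite{NS}. Put $J_t=[t,t+t^{k/2}]$.

\begin{lemma}\label{ns}
If $N_k(T)<\infty$, the operator
\[
M_Th(u)=\sup_{t\in T,\ t\le1/2}\frac1{|J_t|}\int_{J_t}|h(u+v)|\,dv
\]
is bounded on $L^\rho(\R)$ for $1<\rho\le\infty$.
\end{lemma}

\begin{proof}
We verify the weak type $(1,1)$. Consider the intervals $u+J_t$ on which $|h|$ has mean larger than $\lambda$. Select disjoint ones $I_i$ such that each interval of the family meets some $I_i$ of at least half its length. If $u+J_t$ is attached to $I_i$ in this way and $\tau^{k/2}=2|I_i|$, then $t\le\tau\le1$ and $u\in5I_i-(T\cap(0,\tau])$. The last set has measure at most $6N_k(T)|I_i|$, and $\sum|I_i|\le\|h\|_1/\lambda$.
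\end{proof}

\section{The geometry of the drift}\label{s:geo}

\subsection{Adapted frames}
Fix $k\ge2$. We consider a set $F\subset\Omega_k$, vector fields $Z_1,\dots,Z_n$ that are linearly independent in a neighbourhood of $F$, and integer weights $w_1,\dots,w_n\ge1$, of the following kind.

\begin{itemize}
\item If $k=2$, each $Z_a$ is a bracket $X_{[\alpha]}$ with $\alpha\in\cA$, and $w_a=\|\alpha\|$. For all $x\in F$ and all $j$, the $Z_a(x)$ with $w_a\le j$ form a basis of $\Delta_j(x)$.
\item If $k\ge3$, then $Z_1=X_0$ and $w_1=2$. Next come brackets $X_{[\alpha]}$ with $\alpha\in\cA$ and weights $\|\alpha\|\le k-1$. For $x\in F$ and $j\le k-1$, those of these brackets that have weight at most $j$ form a basis of $\Delta_j(x)$. The frame is completed by coordinate vector fields, which are given the weight $k-1$.
\end{itemize}
At each single point of $\Omega_k$ such a choice is possible; for $k\ge3$ this is because $X_0(x)\notin\Delta_{k-1}(x)$.

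Near $F$, expand any vector field as $Y=\sum_ec_e(Y)Z_e$. The following functions vanish on $F$:
\begin{enumerate}
\item[(F1)] $c_e(X_i)$ for $i\ge1$ and $w_e>1$, and $c_e(X_0)$ for $w_e>2$;
\item[(F2)] $c_e([Z_a,Z_b])$ for $w_e>w_a+w_b$;
\item[(F3)] $c_1([Z_a,Z_b])$, when $k\ge3$ and $w_a+w_b\le k-1$.
\end{enumerate}
Indeed, (F1) is clear. If neither $Z_a$ nor $Z_b$ is one of the added coordinate fields, the Jacobi identity shows that $[Z_a,Z_b](x)\in\Delta_{w_a+w_b}(x)$. This proves (F2) for $k=2$, and (F2) and (F3) for $k\ge3$ and $w_a+w_b\le k-1$. In the remaining case (F2) is void, since no weight exceeds $k-1$.

We say that $F$ is \emph{adapted} if it is compact and the functions in (F1)--(F3) vanish \emph{to infinite order} at each point of $F$.

\begin{lemma}\label{cover}
The set $\Omega_k$ is the union of a null set and countably many adapted sets.
\end{lemma}

\begin{proof}
There are only finitely many possible frames, so $\Omega_k$ splits into finitely many measurable pieces with one frame for each. If a smooth function vanishes on a measurable set, its gradient vanishes at the density points of that set. By iteration, it vanishes to infinite order almost everywhere in the set. Inner regularity completes the proof.
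\end{proof}

\subsection{Coordinates and boxes}
Let $F$ be adapted. For $z\in F$ and small $y\in\R^n$, set
\[
\Theta_z(y)=e^{y_1Z_1}\circ\dots\circ e^{y_nZ_n}(z).
\]
This is a diffeomorphism near $y=0$, and the derivatives of $\Theta_z$ and $\Theta_z^{-1}$ are bounded uniformly in $z\in F$. We regard $y_1,\dots,y_n$ as functions near $z$. Observe that $Z_1=\partial/\partial y_1$, and that for any multi-index $\nu$
\begin{equation}\label{ordered}
Z_n^{\nu_n}\cdots Z_1^{\nu_1}g(z)=\partial^\nu(g\circ\Theta_z)(0).
\end{equation}
All radii below are at most a small constant $R_0<1$ depending on $F$. The boxes
\[
\cB(z,R)=\{\Theta_z(y):|y_a|<R^{w_a}\text{ for all }a\}
\]
have measure comparable to $R^D$, where $D=\sum w_a$.

A \emph{monomial} is a product $V$ of fields $Z_a$ in any order, and its weight $|V|$ is the sum of the weights of the factors.

\begin{lemma}\label{deriv}
Let $z\in F$. Suppose that $x$ is obtained from $z$ by at most $2n$ successive flows $e^{sZ_b}$, each with $|s|\le R^{w_b}$. Then for each monomial $V$
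\begin{equation}\label{d1}
|Vy_a(x)|\lesssim R^{w_a-|V|}.
\end{equation}
If $k\ge3$ and $V$ has a factor other than $Z_1$, then also
\begin{equation}\label{d2}
|Vy_1(x)|\lesssim R^{k-|V|}.
\end{equation}
\end{lemma}

\begin{proof}
We first claim that
\begin{enumerate}
\item[(a)] $Vy_a(z)=0$ if $|V|<w_a$;
\item[(b)] $Vy_1(z)=0$ if $k\ge3$, $|V|<k$ and $V$ has a factor other than $Z_1$.
\end{enumerate}
For monomials ordered as in \eqref{ordered}, both statements are clear. We proceed by induction on the number of factors. Any monomial can be ordered by interchanging adjacent factors. An interchange in $V=V_1Z_bZ_{b'}V_2$ changes $V$ by
\[
V_1[Z_b,Z_{b'}]V_2=\sum_e\sum_{V_1',V_1''}\big(V_1'c_e\big)\,V_1''Z_eV_2,\qquad c_e=c_e([Z_b,Z_{b'}]),
\]
where $V_1'$ and $V_1''$ run over complementary submonomials of $V_1$. By (F2), the coefficient $V_1'c_e$ vanishes at $z$ unless $w_e\le w_b+w_{b'}$. In case (b) it also vanishes for $e=1$, by (F3). Thus each remaining monomial $V_1''Z_eV_2$ is shorter than $V$, has weight at most $|V|$, and in case (b) has a factor other than $Z_1$. The claim follows.

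Now let $g$ be smooth, with $V'g(z)=0$ for all monomials $V'$ of weight less than $m$. The Taylor coefficients at $0$ of the function
\[
(s_1,\dots,s_N)\mapsto g\big(e^{s_1Z_{b_1}}\circ\dots\circ e^{s_NZ_{b_N}}(z)\big)
\]
are multiples of numbers $V'g(z)$. The corresponding power of $s$ is at most $R^{|V'|}$ in modulus when $|s_i|\le R^{w_{b_i}}$. Taylor's formula of order $m$ therefore gives $|g(x)|\lesssim R^m$. We apply this to $g=Vy_a$ with $m=w_a-|V|$, and to $g=Vy_1$ with $m=k-|V|$. For $m\le0$ there is nothing to prove.
\end{proof}

One consequence of \eqref{d1}, with $V$ empty, is the engulfing property
\begin{equation}\label{engulf}
z,z'\in F,\quad \cB(z,R)\cap\cB(z',2R)\neq\emptyset\quad\Longrightarrow\quad z'\in\cB(z,CR),
\end{equation}
valid for small $R$.

\subsection{The diffusion in a box}

\begin{lemma}\label{exit}
Let $z\in F$ and $x\in\cB(z,R/2)$, and let $\sigma$ be the exit time of $\xi^x$ from $\cB(z,R)$. Then for $t>0$
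\begin{equation}\label{e1}
\PP(\sigma\le t)\lesssim e^{-cR^2/t}.
\end{equation}
If $k\ge3$ and $t\le R^2$, then also
\begin{equation}\label{e2}
\E\,\big|y_1(\xi^x_{t\wedge\sigma})-y_1(x)-t\wedge\sigma\big|^2\lesssim R^{2k-2}\,t .
\end{equation}
\end{lemma}

\begin{proof}
The functions in (F1) and their derivatives are $O(R^N)$ in $\cB(z,R)$ for every $N$. Expanding the $X_i$ in the frame, we obtain from \eqref{d1} that in this box
\[
|X_iy_a|\lesssim R^{w_a-1}\quad(i\ge1),\qquad|\cL y_a|\lesssim R^{w_a-2}.
\]
By It\^o's formula, $y_a(\xi^x_{t\wedge\sigma})-y_a(x)$ is the sum of a martingale with quadratic variation $O(R^{2w_a-2}t)$ and a term which is $O(R^{w_a-2}t)$. To leave the box, some $y_a$ must change by $R^{w_a}/2$. For $t\le cR^2$ the exponential martingale inequality now gives \eqref{e1}, and for larger $t$ the estimate is trivial.

Let $k\ge3$. Then $X_0y_1=1$, and no field $Z_e$ of weight $1$ is $Z_1$. So \eqref{d2} and (F1) give
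\[
|X_iy_1|\lesssim R^{k-1}\quad(i\ge1),\qquad|\cL y_1-1|\lesssim R^{k-2}
\]
in the box. It\^o's formula bounds the left-hand side of \eqref{e2} by $C(R^{2k-2}t+R^{2k-4}t^2)$.
\end{proof}

\section{Preliminary reductions}\label{s:red}

In this section the vector fields are arbitrary, as in the introduction.

\begin{lemma}\label{local}
Let $\rho>0$ and $U=\{|x|<\rho+2\}$. There is a system of vector fields satisfying {\rm(U)} which generates the same diffusion and has the same function $\kappa$ in $U$. Its semigroup $\widetilde P_t$ satisfies
\[
\sup_{|x|\le\rho}|P_tf(x)-\widetilde P_tf(x)|\to0,\qquad t\to0,
\]
for every $f\in L^1$ supported in $\{|x|\le\rho\}$.
\end{lemma}

\begin{proof}
Take $\chi,\chi'\in C_c^\infty$ with $\chi'=1$ in $U$ and $\chi=1$ near $\supp\chi'$. Replace each $X_i$ by $\chi X_i$, and add the diffusion fields $(1-\chi')\partial_a$, $1\le a\le n$. By compactness, the new system satisfies (U).

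We may assume $f\ge0$. Let $P^U_t$ be the semigroup killed on leaving $U$; it is the same for both systems. On the sphere $\Sigma=\{|x|=\rho+1\}$, Lemma \ref{dens} gives $P^U_vf\le\widetilde P_vf\lesssim\|f\|_1$ for $v\le1$. Start the original diffusion at $z\in\partial U$. Let $\theta_1$ be its first visit to $\Sigma$, and $\theta_{i+1}$ its first visit to $\Sigma$ after the exit from $U$ that follows $\theta_i$. By the strong Markov property,
\[
P_vf(z)=\sum_i\E\big[P^U_{v-\theta_i}f(\xi_{\theta_i});\,\theta_i<v\big]\lesssim\|f\|_1\sum_i\PP(\theta_i\le1).
\]
The last sum is bounded. Indeed, the passage from $\Sigma$ to $\partial U$ takes time at least $c$ with probability at least $1/2$, so that $\E e^{-\theta_i}$ decays geometrically. Thus $P_vf\lesssim\|f\|_1$ on $\partial U$, and the same holds for $\widetilde P_vf$.

If $|x|\le\rho$ and $\sigma$ is the exit time from $U$, it follows that both $P_tf(x)$ and $\widetilde P_tf(x)$ differ from $P_t^Uf(x)$ by $O(\PP(\sigma\le t)\|f\|_1)$. This tends to $0$ uniformly.
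\end{proof}

We can now make three simplifications.

\begin{enumerate}
\item \emph{It suffices to prove Theorems \ref{main} and \ref{times} under {\rm(U)}.} For compactly supported data this is Lemma \ref{local}. For bounded data, the behaviour of $P_tf(x)$ as $t\to0$ depends only on $f$ and the coefficients near $x$. So in Theorem \ref{times}(i) we may cut off a bounded $f$. In part (ii) we may construct $E$ separately in each cube of a unit grid.

\item \emph{It suffices to prove maximal inequalities for $f\in C_c^\infty$.} Under (U) they extend to the closure of $C_c^\infty$, since $P_t$ maps $L^p$ into $L^\infty$. As $P_tf\to f$ uniformly for $f\in C_c^\infty$, almost everywhere convergence follows by density in the usual way.

\item \emph{The drift may be expanded with bounded coefficients.} The set $\{\kappa\le k\}$ is the union over $A=1,2,\dots$ of the closed sets
\[
F_{k,A}=\Big\{x: X_0(x)=\sum_{\alpha\in\cA,\ \|\alpha\|\le k}c_\alpha X_{[\alpha]}(x)\text{ with all }|c_\alpha|\le A\Big\}.
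\]
For $x\in F_{k,A}$ and $f\in C_c^\infty$, the equation $\partial_tP_tf=\cL P_tf$ gives
\begin{equation}\label{dt}
|\partial_tP_tf(x)|\le\sum_{i=1}^d|X_i^2P_tf(x)|+A\sum_{\alpha\in\cA,\ \|\alpha\|\le k}|X_{[\alpha]}P_tf(x)| .
\end{equation}
\end{enumerate}

From now on, (U) is again in force.

\section{The case of a drift of order two}\label{s:two}

\begin{proposition}\label{weak}
If $F\subset\Omega_2$ is adapted, then
\[
\Big|\Big\{z\in F:\sup_{0<t\le1}|P_tf(z)|>\lambda\Big\}\Big|\lesssim\frac{\|f\|_1}\lambda,\qquad\lambda>0 .
\]
\end{proposition}

\begin{proof}
Fix a small constant $R_1>0$. Let $z\in F$ and $R=2^j\sqrt t\le R_1$, where $j\ge0$ is an integer. Put $S_0=\cB(z,\sqrt t)$ and $S_j=\cB(z,R)\setminus\cB(z,R/2)$ for $j\ge1$. We claim that
\begin{equation}\label{shell}
P_t(|f|\one_{S_j})(z)\lesssim2^{-j}R^{-D}\int_{S_j}|f| .
\end{equation}

Introduce the rescaled coordinates $\eta_a=R^{-w_a}y_a$ and fields $\widetilde Z_b=R^{w_b}Z_b$. By \eqref{d1}, the matrix $(\widetilde Z_b\eta_a)$ and all its derivatives along the $\widetilde Z_e$ are bounded in $\cB(z,2R)$, uniformly in $R$. Its determinant equals $\det(Z_by_a)$ and is bounded away from $0$. Hence each $\partial/\partial\eta_a$ is a combination of the $\widetilde Z_b$ whose coefficients have bounded derivatives along the $\widetilde Z_e$.

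Let $\chi$ be a fixed cut-off function of $\eta$ which equals $1$ near $\overline{S_j}$, is supported in $\cB(z,2R)$ and, if $j\ge1$, vanishes in $\cB(z,R/4)$. Take a smooth $f$ supported where $\chi=1$. As in Lemma \ref{dens}, we write $f=\partial_{y_1}\cdots\partial_{y_n}g$ with $|g|\lesssim\|f\|_1$. Then
\[
f=R^{-D}\chi\,\partial_{\eta_1}\cdots\partial_{\eta_n}g=R^{-D}\sum_VR^{|V|}\,V(\varphi_Vg),
\]
where $V$ runs over the monomials with at most $n$ factors, and the $\varphi_V$ are bounded and supported in $\supp\chi$. All the $Z_a$ are brackets, so \eqref{pt} applies. Together with \eqref{e1}, it gives
\[
|P_tf(z)|\lesssim R^{-D}\,2^{Cj}\,\|f\|_1\,\PP(\xi^z_t\in\supp\chi)^{1/2}\lesssim R^{-D}2^{Cj}e^{-c4^j}\|f\|_1 .
\]
This bounds the density of $\xi_t^z$ on $S_j$, and \eqref{shell} follows.

Sum \eqref{shell} over $j$. Lemma \ref{dens} takes care of the complement of $\cB(z,R_1/2)$ and of the times $t>R_1^2$. We obtain
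\[
\sup_{0<t\le1}|P_tf(z)|\lesssim\|f\|_1+\sup_{R\le R_1}R^{-D}\int_{\cB(z,R)}|f| .
\]
The constant term is harmless, since $|F|<\infty$. For the other term, consider the boxes centred in $F$ with $\int_{\cB(z,R)}|f|>\lambda R^D$. Select disjoint ones $\cB(z_i,r_i)$ such that each box of the family meets a selected box of at least half its radius. By \eqref{engulf}, all the centres lie in $\bigcup\cB(z_i,Cr_i)$. This set has measure at most $C\sum r_i^D\le C\|f\|_1/\lambda$.
\end{proof}

In view of Lemma \ref{cover}, this proves Theorem \ref{main}(i) in $\Omega_2$. It also proves Theorem \ref{times} for $k=2$, where $N_2(T)\le2$ for every $T$.

\section{The case of a drift of higher order}\label{s:high}

In this section $k\ge3$ and $F=F_{k,A}$.

\subsection{Sobolev data}

\begin{proposition}\label{sobolev}
Let $1\le p<\infty$ and $sp=1-2/k$. Then
\[
\Big\|\sup_{0<t\le1}|P_tf|\Big\|_{L^p(F)}\lesssim\|f\|_{W^{s,p}} .
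\]
\end{proposition}

\begin{proof}
For $g\in C_c^\infty$ and $0<t\le1$ we have three estimates:
\begin{align}
\|\partial_tP_tg\|_{L^p(F)}&\lesssim t^{-k/2}\|g\|_p,\label{t1}\\
\|\partial_tP_tg\|_p&\lesssim t^{-1}\|g\|_p+\|\nabla g\|_p,\label{t2}\\
\|\partial_tP_tg\|_p&\lesssim\|g\|_{W^{2,p}}.\label{t3}
\end{align}
The first follows from \eqref{dt} and \eqref{lp}. The other two follow from $\partial_tP_tg=P_t\cL g$; for \eqref{t2} we apply \eqref{lp} to $P_tX_i^2g$.

Let $f\in C_c^\infty$, and let $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$ be a mollifier with $\varphi$ supported in the unit ball. With $\delta_j=2^{-jk/2}$, write $f=\sum_{j\ge0}f_j$, where
\[
f_0=f*\varphi_{\delta_0},\qquad f_j=f*(\varphi_{\delta_j}-\varphi_{\delta_{j-1}})\quad(j\ge1).
\]
Put $K_0=\|f\|_p$ and $K_j=\sup_{|h|\le\delta_{j-1}}\|f(\cdot+h)-f\|_p$ for $j\ge1$. Then $\|\nabla^if_j\|_p\lesssim\delta_j^{-i}K_j$ for $i=0,1,2$. Since $0<s<1$, the description of $W^{s,p}$ by the modulus of continuity shows that the numbers $b_j=\delta_j^{-s}K_j$ satisfy
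\begin{equation}\label{besov}
\sum_jb_j^p\lesssim\|f\|_{W^{s,p}}^p .
\end{equation}
Set $a=k/2-1\ge1/2$. The choice of $s$ means that $b_j=2^{ja/p}K_j$.

For small times, \eqref{t3} shows that the function
\[
u_j=\sup_{0<t\le\delta_j^2}|P_tf_j|\le|f_j|+\int_0^{\delta_j^2}|\partial_tP_tf_j|\,dt
\]
satisfies $\|u_j\|_p\lesssim K_j$.

The remaining times lie in the intervals $I_l=[2^{-l-1},2^{-l}]$ with $0\le l<kj$. Let $u_{j,l}=\sup_{t\in I_l}|P_tf_j|$. By \eqref{t1} and \eqref{t2}, Lemma \ref{sob1} applies with $A\simeq K_j$ and $\Lambda=\min(2^{lk/2},\,2^l+\delta_j^{-1})$. Here
\[
1+|I_l|\Lambda\lesssim1+2^{ja}\min\big(2^{(l-j)a},2^{j-l}\big)\lesssim2^{ja}\,2^{-|l-j|/(2k)},
\]
where the term $1$ is absorbed because $|l-j|\le kj$. Consequently,
\[
\|u_{j,l}\|_{L^p(F)}\lesssim2^{-|l-j|/(2kp)}\,b_j .
\]

Finally,
\[
\sup_{0<t\le1}|P_tf|\le\sum_ju_j+\bigg(\sum_{l\ge0}\Big(\sum_{j>l/k}u_{j,l}\Big)^p\bigg)^{1/p}.
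\]
The $L^p(F)$ norm of the right-hand side is at most a constant times
\[
\sum_j2^{-ja/p}b_j+\bigg(\sum_l\Big(\sum_j2^{-|l-j|/(2kp)}b_j\Big)^p\bigg)^{1/p}\lesssim\Big(\sum_jb_j^p\Big)^{1/p},
\]
and \eqref{besov} concludes the proof.
\end{proof}

Since the spaces $W^{s,p}$ decrease as $s$ increases, Theorem \ref{main}(i) is now proved.

\subsection{Sparse sets of times}

The next result gives Theorem \ref{times}(i).

\begin{proposition}\label{sparse}
If $N_k(T)<\infty$ and $1<p<\infty$, then
\[
\Big\|\sup_{t\in T,\ t\le1/2}|P_tf|\Big\|_{L^p(F)}\lesssim\|f\|_p .
\]
\end{proposition}

\begin{proof}
For continuous $g\ge0$ with compact support, define
\[
Sg(x)=\sup_{t\in T,\ t\le1/2}\frac1{|J_t|}\int_{J_t}P_vg(x)\,dv .
\]
Choose $q\in(1,p)$. Let $x\in F$ and $f\in C_c^\infty$, and take $t\in T$ with $t\le1/2$. By \eqref{dt} and \eqref{pt}, we have $|\partial_vP_vf(x)|\lesssim|J_t|^{-1}(P_v|f|^q(x))^{1/q}$ for $v\in J_t$. Hence
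\[
|P_tf(x)|\le\frac1{|J_t|}\int_{J_t}|P_vf(x)|\,dv+\int_{J_t}|\partial_vP_vf(x)|\,dv\lesssim\big(S(|f|^q)(x)\big)^{1/q}.
\]

It remains to bound $S$ on $L^\rho$, where $\rho=p/q>1$. Consider the random function $h_x(v)=g(\xi_v^x)\one_{[0,2]}(v)$. For $0\le u\le1$, the Markov property shows that $Sg(\xi_u^x)$ is at most the conditional expectation of $M_Th_x(u)$ given the path up to time $u$. Using \eqref{mass} twice, Jensen's inequality and Lemma \ref{ns}, we get
\begin{align*}
\|Sg\|_\rho^\rho&\lesssim\int_0^1\!\!\int\E\,\big(Sg(\xi_u^x)\big)^\rho\,dx\,du
\le\int\E\,\|M_Th_x\|_\rho^\rho\,dx\\
&\lesssim\int_0^2\!\!\int P_v(g^\rho)\,dx\,dv\lesssim\|g\|_\rho^\rho .\qedhere
\end{align*}
\end{proof}

\section{Divergence}\label{s:div}

Both counterexamples come from one construction. We denote by $E^h$ the Euclidean $h$-neighbourhood of a set $E$.

\begin{proposition}\label{slabs}
Let $k\ge3$, let $F\subset\Omega_k$ be adapted, and let $0<\varepsilon<1$. For all sufficiently small $\tau$ there is an open set $E$, contained in the $1$-neighbourhood of $F$, such that
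\[
|E^{h}|\le\frac{C_\varepsilon}{N_k(T,\tau)},\qquad h=\tau^{k/2},
\]
and such that
\[
\sup_{t\in T,\ t\le\tau}P_t\one_E(x)>1-\varepsilon
\]
for all $x\in F$ outside a set of measure less than $\varepsilon$.
\end{proposition}

\begin{proof}
We may assume $|F|>0$. Put $r=\sqrt\tau$ and $R=Kr$, so that $h=r^k$. The constant $K\ge4$ will be chosen large, depending on $\varepsilon$, before $\tau$ is chosen small. For $z\in F$, define the slab
\[
S_z=\{x\in\cB(z,R):|y_1(x)|<R^k\}.
\]
The coordinates $y_a$ are uniformly Lipschitz. Moreover, $h\le R^k\le R^{w_a}$ for all $a$, since no weight exceeds $k-1$. Therefore
\begin{equation}\label{slabsize}
|S_z^h|\lesssim R^{k+D-2}=K^{k+D-2}\,h\,r^{D-2}.
\end{equation}

The points that the drift carries into the slab at some time in $T$ will be described by the set
\[
Y=\big\{y:\ -y_1\in(T\cap(0,\tau])+[0,h],\ \ |y_a|<r^{w_a}\text{ for }a\ge2\big\}.
\]
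Its measure is
\begin{equation}\label{Ysize}
|Y|=2^{n-1}N_k(T,\tau)\,h\,r^{D-2}.
\end{equation}

Let $x\in\Theta_z(Y)$. Then $x\in\cB(z,2r)\subset\cB(z,R/2)$, and there is a $t\in T$ with $t\le\tau$ and $|y_1(x)+t|\le h$. By \eqref{e1}, the path $\xi^x$ stays in $\cB(z,R)$ until time $t$, except with probability $O(e^{-cK^2})$. By \eqref{e2} and Chebyshev's inequality,
\[
\big|y_1(\xi^x_{t\wedge\sigma})-y_1(x)-t\wedge\sigma\big|<R^k/2,
\]
except with probability $O(R^{-2}t)=O(K^{-2})$. Since $h\le R^k/2$, we conclude that for large $K$
\begin{equation}\label{hit}
\sup_{t\in T,\ t\le\tau}P_t\one_{S_z}(x)>1-\varepsilon,\qquad x\in\Theta_z(Y).
\end{equation}

Next, we cover most of $F$ by few of the sets $\Theta_z(Y)$. The equation $x=\Theta_z(y)$ is equivalent to
\[
z=\Psi(x,y):=e^{-y_nZ_n}\circ\dots\circ e^{-y_1Z_1}(x).
\]
For $x\in F$, the map $\Psi(x,\cdot)$ is a diffeomorphism near $0$ whose Jacobian is comparable to $1$. Hence
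\[
\mu(x):=|\{z\in F:x\in\Theta_z(Y)\}|\ge c\,|\{y\in Y:\Psi(x,y)\in F\}| .
\]
As $y\to0$, the map $\Psi(\cdot,y)$ tends to the identity in $C^1$, and so $|\{x\in F:\Psi(x,y)\notin F\}|\to0$. By Fubini's theorem and Chebyshev's inequality, $\mu(x)\ge c|Y|/2$ for all $x\in F$ outside a set whose measure tends to $0$ with $\tau$.

Choose points $z_1,\dots,z_M$ independently and uniformly in $F$, where $M=\lceil K|F|/|Y|\rceil$. If $\mu(x)\ge c|Y|/2$, the probability that $x$ belongs to none of the sets $\Theta_{z_i}(Y)$ is at most $e^{-cK/2}$. Take $K$ large and then $\tau$ small. For some choice of the $z_i$, the part of $F$ that is not covered then has measure less than $\varepsilon$.

Let $E=\bigcup_iS_{z_i}$. The lower bound for $P_t\one_E$ follows from \eqref{hit}. For small $\tau$ we have $M\le2K|F|/|Y|$, so \eqref{slabsize} and \eqref{Ysize} give the bound for $|E^h|$.
\end{proof}

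\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Let $F\subset\Omega_k$ be adapted, with $sp<1-2/k$; in particular $k\ge3$ and $s<1$. Apply Proposition \ref{slabs} with $T=(0,1]$, for which $N_k(T,\tau)\ge\tau/h=h^{2/k-1}$. The function
\[
g=\big(1-h^{-1}\dist(\cdot,E)\big)_+
\]
majorizes $\one_E$, vanishes outside $E^h$ and has Lipschitz constant at most $1/h$. Thus
\[
\|g\|^p_{W^{s,p}}\lesssim\|g\|_p^{(1-s)p}\,\|g\|_{W^{1,p}}^{sp}\le C_\varepsilon\,h^{1-2/k-sp},
\]
and this tends to $0$ with $\tau$.

By Lemma \ref{cover}, there is a sequence of adapted sets $F_j\subset U\setminus G$ which covers $U\setminus G$ up to a null set, and in which every term is repeated infinitely often. For $F_j$ take $\varepsilon=2^{-j}$, and take $\tau<1/j$ so small that the resulting function $g_j$ has norm at most $2^{-j}$. Then $f=\sum_{j\ge1}jg_j$ belongs to $W^{s,p}$ and has compact support.

By the Borel--Cantelli lemma, almost every $x\in U\setminus G$ lies in infinitely many $F_j$ but in only finitely many of the exceptional sets. For infinitely many $j$ we therefore have $\sup_{t<1/j}P_tf(x)\ge j/2$.
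\end{proof}

\begin{proof}[Proof of Theorem \ref{times}{\rm(ii)}]
We alternately add and remove small sets, a standard device for producing sweeping out; compare \cite{dJR}. The hypothesis forces $k\ge3$. Since $N_k(T,\tau)\le1+\tau^{1-k/2}$, it also forces $N_k(T,\tau)$ to be unbounded as $\tau\to0$.

Cover $\Omega_k$, up to a null set, by adapted sets $F_j$, each of which occurs for infinitely many odd and infinitely many even $j$. Let $\eta>0$. Using Proposition \ref{slabs}, we choose recursively numbers $\tau_1>\tau_1'>\tau_2>\tau_2'>\dots$ tending to $0$ and sets $E_j$ with $|E_j|\le\eta2^{-j}$, such that
\[
\sup_{t\in T\cap[\tau_j',\tau_j]}P_t\one_{E_j}>1-2^{-j}
\]
in $F_j$ outside a set of measure $2^{1-j}$. The number $\tau_j'$ exists by monotone convergence. By Lemma \ref{dens}, we can make $|E_j|$ so small that also $P_t\one_{E_j}\le2^{-j}$ everywhere for $\tau_{j-1}'\le t\le1$.

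Let $E$ be the set of points $x$ for which there is a largest $j$ with $x\in E_j$, this $j$ being odd. Then $|E|\le\eta$. Apart from points of $\bigcup_{i>j}E_i$, the set $E_j$ is contained in $E$ for odd $j$ and disjoint from $E$ for even $j$. If $x\in F_j$ is not exceptional, there is thus a time $t\in T\cap[\tau_j',\tau_j]$ with
\[
P_t\one_E(x)>1-2^{1-j}\quad(j\text{ odd}),\qquad P_t\one_E(x)<2^{1-j}\quad(j\text{ even}).
\]
The Borel--Cantelli lemma finishes the proof.
\end{proof}

Corollary \ref{dich} follows from Theorem \ref{main}(i) with $s=0$ and $p=1$, and from Theorem \ref{times}(ii) with $T=(0,1]$.

\section{The Ornstein--Uhlenbeck semigroup}\label{s:OU}

We now prove Corollary \ref{OU}. Let $m\ge1$. Here $X_0(x)=Bx$, and $X_1,\dots,X_n$ are the constant fields given by the columns of $Q^{1/2}$. Constant fields commute, and $[v,X_0]=Bv$ for a constant field $v$. Therefore
\[
\Delta_j(x)=\sum_{i\ge0,\ 2i+1\le j}B^i\ran Q .
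\]
So $\Delta_{2m+1}=\R^n$, whereas $\Delta_{2m}$ is a proper subspace. Since $B$ is invertible, $\kappa(x)=2m+1$ for almost every $x$.

Theorem \ref{times}(ii) now gives sets $E$ with $\gamma_\infty(E)$ arbitrarily small and $\cH_*\one_E=1$ almost everywhere. This rules out every restricted weak type inequality. The condition on $s$ is necessary by Theorem \ref{main}(ii).

To see that it is sufficient, fix $\rho>0$ and let $f\in L^p(\gamma_\infty)\cap W^{s,p}_{\rm loc}$. Take $\chi\in C_c^\infty$ equal to $1$ in $\{|u|\le4\rho\}$. Theorem \ref{main}(i) applies to $\chi f$.

The law of $\xi^x_t$ is Gaussian, with mean $e^{tB}x$ and covariance $Q_t=\int_0^te^{vB}Qe^{vB^*}dv$. For small $t$ we have $\|Q_t\|\lesssim t$. Also $\det Q_t\gtrsim t^C$, since this determinant is analytic in $t$ and positive for $t>0$. For $|x|\le\rho$ and $|u|\ge4\rho$, the kernel of $\cH_t$ with respect to $\gamma_\infty$ is thus at most
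\[
Ct^{-C}\exp\big(-c|u|^2/t+C|u|^2\big),
\]
which tends to $0$ uniformly as $t\to0$. Hence $\cH_t((1-\chi)f)\to0$ in $\{|x|\le\rho\}$, and the corollary is proved.

\end{document}
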